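\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Energy balance and stability in asymptotically Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.}
A planar Hamiltonian system with a center is considered under perturbations that decay as powers of time and keep the equilibrium in place. A short proof is given of Sultanov's criterion for the stability of this equilibrium. A solution is compared with an unperturbed orbit over one period, and the increments of energy are added up. Only Gronwall's inequality and Green's formula are used. In its original form the criterion fails for some values of the parameters. It is proved here for all values for which it is true, and counterexamples are given for all the others.
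\end{quote}

\section{Introduction}

The study of systems that become autonomous as time tends to infinity goes back to Markus~\cite{Markus}. Their solutions need not behave like those of the limiting system~\cite{Thieme}. A center is especially sensitive, since a vanishing perturbation can make it attracting or repelling. For planar Hamiltonian systems with power-law perturbations this effect was investigated by Sultanov~\cite{S}. His main theorem, \cite[Theorem~1]{S}, gives conditions under which stability is decided by the sign of one coefficient. The proof passes to action-angle variables, builds a near-identity transformation from a chain of homological equations, tracks the cancellations in this chain, and uses the transformed energy as a Lyapunov function. The later papers on oscillatory and stochastic perturbations~\cite{S21,S22,S24} also combine averaging with Lyapunov functions. We know of no other proof of the theorem.

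The present paper proves the theorem in the original coordinates, with no averaging transformation and no recursion. Over one period, the energy changes by the work of the perturbing force along an unperturbed orbit, up to an error. The terms of the force that decay more slowly than the decisive one are quadratic at the equilibrium. Their contributions to the error therefore carry extra powers of the amplitude, and it is enough to bound them without computing them. The ingredients are classical. The work integral is that of Poincar\'e, Pontryagin~\cite{Pontryagin} and Melnikov~\cite{Melnikov}, and following a solution from one period to the next is the idea of the stroboscopic method~\cite{Minorsky}. See~\cite{Novaes} for the relation between such integrals and averaged equations. What is added here is an error bound that is uniform down to the equilibrium and can be summed over infinitely many periods.

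The statement in~\cite{S} needs two corrections. First, an integrable linear term cannot cause instability by itself; the integrable regime is treated separately in the later work~\cite{S24}. Second, quadratic terms that do no work on the unperturbed orbits can decide stability through their second-order effect. We determine exactly which cases of the statement survive and prove all of them. All references to~\cite{S} concern the arXiv version of June 2020, which we have not compared with the journal version.

Section~\ref{sec2} fixes the assumptions and recalls the original statement. The proof of the criterion consists of two lemmas in section~\ref{sec3} and a short deduction in section~\ref{sec4}. Section~\ref{sec5} shows that the excluded cases are false. In section~\ref{sec6} the same energy balance is applied to the other two theorems of~\cite{S}.

\section{Problem statement}\label{sec2}

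Let $z=(x,y)$ and consider the system
\begin{equation}\label{sys}
\dot x=\partial_yH(z,t),\qquad \dot y=-\partial_xH(z,t)+F(z,t),\qquad t>0,
\end{equation}
where $H$ and $F$ are smooth, $\nabla H(0,t)\equiv0$ and $F(0,t)\equiv0$. Here $\nabla$ acts on $z$. Suppose that, for some positive integer $q$,
\begin{equation}\label{exp}
H\sim H_0(z)+\sum_{k\ge1}t^{-k/q}H_k(z),\qquad F\sim\sum_{k\ge1}t^{-k/q}F_k(z),\qquad t\to\infty,
\end{equation}
with smooth coefficients. As usual, this means that the remainders after the $N$th terms are $\OO(t^{-(N+1)/q})$ uniformly on compact sets, together with their $z$-derivatives; we need derivatives up to order two. Subtracting $H(0,t)$ from $H$, we have $H_k=\OO(|z|^2)$ and $F_k=\OO(|z|)$.

The limiting system $\dot x=\partial_yH_0$, $\dot y=-\partial_xH_0$ has a center:
\begin{equation}\label{H0}
H_0(z)=\tfrac12|z|^2+\OO(|z|^3).
\end{equation}
Its periodic orbits $\Gamma_E\subset\{H_0=E\}$, $0<E\le E_0$, fill a punctured compact neighbourhood of the origin. They are oriented by the flow, that is, clockwise. Their periods $T(E)$ lie between two positive constants.

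The hypotheses of the criterion involve positive integers $l,h,n$:
\begin{gather}
H_k\equiv0\ \ (1\le k<h),\qquad F_k\equiv0\ \ (1\le k<l),\qquad l+h\ge n;\label{c1}\\
F_k=\OO(|z|^2)\ \ (l\le k<n),\qquad \partial_yF_n(0)=\lambda\ne0;\label{c2}\\
\oint_{\Gamma_E}F_k\,dx=0\qquad(l\le k<n,\ \ 0<E<E_0).\label{c3}
\end{gather}
In particular, $l\le n$. In~\cite{S} it is required that $F_n=\lambda y+\OO(|z|^2)$, which is slightly more than~\eqref{c2}. Condition~\eqref{c3} is written there as $\oint F_k\,\partial_yH_0\,dl=0$ and is used as the vanishing of the time average of $F_k\,\partial_yH_0$. This is~\eqref{c3}, because $dx=\partial_yH_0\,dt$ on $\Gamma_E$.

Under these hypotheses, \cite[Theorem~1]{S} asserts that the origin is unstable for $\lambda>0$ and stable for $\lambda<0$. In the latter case the stability is asserted to be exponential if $n<q$ and polynomial if $n=q$. These terms mean that small solutions decay like $\OO(\exp(-ct^{1-n/q}))$ and $\OO(t^{-c})$, respectively, with $c>0$. Stability is understood in the sense of Lyapunov. By continuous dependence on initial data, it may be tested at an initial time $t_0$ as large as we please.

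A linear example shows that some restriction is needed. For
\begin{equation}\label{lin}
\ddot x+x=\lambda t^{-n/q}\dot x,\qquad y=\dot x,
\end{equation}
we have $|\frac{d}{dt}\log|z||\le|\lambda|t^{-n/q}$. If $n>q$, the origin is therefore stable for both signs of $\lambda$, as is also observed in~\cite[\S2]{S}.

\section{Energy balance}\label{sec3}

Truncate the Hamiltonian and the force:
\[
K(z,t)=H_0(z)+\sum_{k=1}^nt^{-k/q}H_k(z),\qquad P(z,t)=\sum_{k=l}^nt^{-k/q}F_k(z).
\]
If a solution of~\eqref{sys} lies on $\Gamma_E$ at time $\tau$, we call $[\tau,\tau+T]$, $T=T(E)$, a \emph{turn}, and put
\[
r=|z(\tau)|,\qquad \eps=\tau^{-1/q}.
\]
The constants in $\OO(\cdot)$ depend only on the system. We write $f\asymp g$ if $f=\OO(g)$ and $g=\OO(f)$.

\begin{Lem}\label{L1}
Let \eqref{c1} and \eqref{c2} hold, and let $\tau$ be large enough. Then $|z(t)|\asymp r$ during the turn, and
\begin{equation}\label{bal}
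K(z(t),t)\Big|_{\tau}^{\tau+T}=\sum_{k=l}^n\eps^k\oint_{\Gamma_E}F_k\,dx+\OO(r^2\rho),\qquad
\rho=\eps^{q+1}+\eps^{n+1}+\eps^{l+h}r+\eps^{2l}r^2.
\end{equation}
\end{Lem}

\begin{proof}
Let $\zeta=(\xi,\eta)$ be the solution of the limiting system with $\zeta(\tau)=z(\tau)$. The two vector fields differ by $\OO(\eps)$ on compact sets, so $z$ stays within distance $1$ of $\zeta$ during the turn. Both fields are $\OO(|z|)$, hence $|z(t)|\asymp|\zeta(t)|\asymp r$.

Put $b=\eps^n+\eps^lr$. At distance $\OO(r)$ from the origin, \eqref{c2} and the definitions of $K$ and $P$ give
\begin{equation}\label{size}
P=\OO(br),\quad \nabla P=\OO(b),\quad \partial_tP=\OO(\eps^{q+1}r),\quad \partial_tK=\OO(\eps^{q+1}r^2).
\end{equation}
The remainders in the vector field vanish at the origin, so \eqref{sys} reads
\begin{equation}\label{trunc}
\dot x=\partial_yK+\OO(\eps^{n+1}r),\qquad \dot y=-\partial_xK+P+\OO(\eps^{n+1}r).
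\end{equation}
This differs from the limiting system by $\OO((\eps^h+b)r)$. By Gronwall's inequality,
\begin{equation}\label{close}
|z-\zeta|+|\dot z-\dot\zeta|=\OO\big((\eps^h+b)r\big).
\end{equation}
Using first \eqref{trunc} and then \eqref{close}, each together with \eqref{size}, we get
\begin{align*}
\frac{d}{dt}K(z,t)&=P(z,t)\,\dot x+\OO\big(r^2(\eps^{q+1}+\eps^{n+1})\big)\\
&=P(\zeta,\tau)\,\dot\xi+\OO\big(r^2(\eps^{q+1}+\eps^{n+1}+b(\eps^h+b))\big).
\end{align*}
Since $b(\eps^h+b)\le\eps^{n+h}+\eps^{l+h}r+2\eps^{2n}+2\eps^{2l}r^2\le3\rho$, integration over the turn gives~\eqref{bal}.
\end{proof}

Now we add up the turns. For $t\ge t_0$, define
\[
A(t)=\int_{t_0}^ts^{-n/q}\,ds,\qquad I(t)=\int_{t_0}^ts^{-2l/q}|z(s)|^2\,ds.
\]

\begin{Lem}\label{L2}
Let \eqref{c1}--\eqref{c3} hold. For every $\sigma>0$ there are $r_*,C>0$ and $t_*\ge1$ such that, if $t_0\ge t_*$ and a solution satisfies $0<|z|\le r_*$ on $[t_0,t]$, then
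\begin{equation}\label{key}
\Big|\log\frac{|z(t)|^2}{|z(t_0)|^2}-\lambda A(t)\Big|\le\sigma A(t)+C\big(1+I(t)\big).
\end{equation}
\end{Lem}

\begin{proof}
Consider a turn with small $r$ and $\eps$. By \eqref{H0}, on $\Gamma_E$ the distance to the origin is $r+\OO(r^2)$ and the angular speed is $1+\OO(r)$. Thus $T=2\pi+\OO(r)$, and Green's formula over the interior of $\Gamma_E$ gives
\begin{equation}\label{green}
\oint_{\Gamma_E}F_n\,dx=\iint\partial_yF_n\,dx\,dy=\pi r^2\big(\lambda+\OO(r)\big).
\end{equation}
The other integrals in \eqref{bal} vanish by \eqref{c3}. Divide \eqref{bal} by $K(z(\tau),\tau)=\frac12r^2(1+\OO(\eps+r))$, use $l+h\ge n$, and take logarithms:
\[
\log K\Big|_\tau^{\tau+T}=\lambda T\eps^n+\OO\big(\eps^{q+1}+\eps^n(\eps+r)+\eps^{2l}r^2\big).
\]
For $s$ in the turn we have $s^{-n/q}=\eps^n+\OO(\eps^{q+1})$, $s\asymp\tau$ and $|z(s)|\asymp r$. Hence the right-hand side equals
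\[
\int_\tau^{\tau+T}\Big[\lambda s^{-n/q}+\OO\big(s^{-1-1/q}+s^{-n/q}(s^{-1/q}+|z|)+s^{-2l/q}|z|^2\big)\Big]\,ds.
\]
Split $[t_0,t]$ into consecutive turns and one incomplete turn, and sum over the complete ones. The three error terms contribute, respectively, $\OO(1)$, at most $\sigma A(t)$ if $t_*$ is large and $r_*$ is small, and $\OO(I(t))$. The incomplete turn and the replacement of $K$ by $|z|^2$ cost $\OO(1)$, because $|z|\asymp r$ during a turn and $K\asymp|z|^2$.
\end{proof}

\section{Bifurcations of the equilibrium}\label{sec4}

\begin{Th}\label{T1}
Let system \eqref{sys} satisfy \eqref{exp}--\eqref{c3}.

{\rm(i)} The origin is stable in each of the following cases:
\[
{\rm(a)}\ n<q,\ \lambda<0;\qquad
{\rm(b)}\ n=q,\ \lambda<\min\{0,\,2l/q-1\};\qquad
{\rm(c)}\ n>q,\ 2l>q.
\]
Moreover, for every $\sigma>0$ there is $M$ such that, for each large $t_0$, solutions with small enough $|z(t_0)|$ satisfy
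\begin{equation}\label{rate}
|z(t)|^2\le M|z(t_0)|^2e^{(\lambda+\sigma)A(t)},\qquad t\ge t_0.
\end{equation}
In particular, the stability is exponential in case {\rm(a)} and polynomial in case {\rm(b)}.

{\rm(ii)} The origin is unstable if $\lambda>0$ and $n\le\min\{q,2l\}$.
\end{Th}

\begin{proof}
(i) We may take $\sigma$ so small that $\lambda+\sigma$ satisfies the same strict inequality as $\lambda$ in cases (a) and (b). Then in all three cases the function $g(t)=e^{(\lambda+\sigma)A(t)}$ is bounded, and $J=\int_{t_0}^\infty s^{-2l/q}g(s)\,ds$ is finite. As long as $|z|\le r_*$ and $I\le1$, estimate \eqref{key} gives \eqref{rate} with $M=e^{2C}$, and hence $I(t)\le MJ|z(t_0)|^2$. If $|z(t_0)|$ is small enough, these bounds imply $|z|\le r_*/2$ and $I\le1/2$. By continuity they hold for all $t\ge t_0$.

(ii) Take $\sigma=\lambda/3$ in Lemma~\ref{L2}, and decrease $r_*$ so that $Cr_*^2\le\sigma$. Suppose that a nonzero solution stays in the disc $|z|\le r_*$ for all $t\ge t_0$. Since $2l\ge n$, we have $CI\le\sigma A$, and \eqref{key} gives
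\[
\log\frac{|z(t)|^2}{|z(t_0)|^2}\ge\frac{\lambda}{3}A(t)-C.
\]
The right-hand side tends to infinity because $n\le q$. This is a contradiction, so every nonzero solution leaves the disc.
\end{proof}

\begin{Rem}
If $2l\ge n$, every $\lambda<0$ falls under (a), (b) or (c). Theorem~\ref{T1} is then the statement of~\cite{S}, with the same decay exponents and with the condition $n\le q$ for instability that \eqref{lin} requires. The inequality $2l\ge n$ is automatic when $h\le l$. The proof in~\cite{S} is written out only for $h<l$, which explains why this inequality does not appear there.
\end{Rem}

\section{Counterexamples}\label{sec5}

We show that every case of the original statement not covered by Theorem~\ref{T1} is false. The function $V$ below comes from Lyapunov's classical computation of the first focal value. The resulting competition between a linear and a nonlinear term, including the threshold in case (b), is of the kind described in~\cite[Lemma~4]{S}.

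\begin{Th}\label{T2}
Let $q,l,h,n$ be positive integers with $l\le n\le l+h$. If $\lambda<0$ and none of {\rm(a)--(c)} holds, then the origin is unstable for some system satisfying \eqref{exp}--\eqref{c3}. If $\lambda>0$ and $n>\min\{q,2l\}$, then the origin is stable for some such system.
\end{Th}

\begin{proof}
Equation \eqref{lin} settles the case $\lambda>0$, $n>q$. There remain two cases:
\begin{enumerate}
\item[(I)] $\lambda>0$ and $2l<n\le q$;
\item[(II)] $\lambda<0$, and either $n=q$, $\lambda\ge2l/q-1$, or $2l\le q<n$.
\end{enumerate}
In both, $2l<n$. Put $u=t^{-l/q}$, $a=t^{-n/q}$, $\kappa=\pm1$, and take
\begin{equation}\label{ex}
H=\tfrac12|z|^2,\qquad F=u\,(xy+\kappa x^2)+\lambda ay.
\end{equation}
Conditions \eqref{c1}--\eqref{c3} hold, since $\partial_yF_l=x$ has zero integral over every disc centered at the origin. Let
\[
V=\frac{|z|^2}{2}+u\,\frac{y^3-\kappa x^3}{3}+u^2\Big(\frac{y^4}{4}-\kappa\,\frac{x^3y-xy^3}{8}\Big)-\frac{\lambda a}{2}\,xy.
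\]
For $|z|\le1$ and large $t$ we have
\begin{align*}
(y\partial_x-x\partial_y)V&=-u(xy^2+\kappa x^2y)-u^2\big(xy^3+\kappa x^2y^2-\tfrac{\kappa}{8}|z|^4\big)-\tfrac{\lambda a}{2}(y^2-x^2),\\
F\,\partial_yV&=u(xy^2+\kappa x^2y)+u^2(xy^3+\kappa x^2y^2)+\lambda ay^2+\OO(u^3|z|^5+ua|z|^2).
\end{align*}
Also $\partial_tV=\OO(ut^{-1}|z|^2)$ and $V=\frac12|z|^2(1+\OO(u))$. Adding the three derivatives, we obtain
\begin{equation}\label{Vdot}
\dot V=\big(\lambda a+\OO(ua+ut^{-1})\big)V+\big(\tfrac{\kappa}{2}+\OO(u)\big)u^2V^2.
\end{equation}

In case (I) take $\kappa=-1$. Here $t^{-1}\le a=o(u^2)$. So for each small $\delta>0$ there is $t_\delta$ such that $\dot V<0$ whenever $V=\delta$, $|z|\le1$ and $t\ge t_\delta$. A solution starting close enough to the origin has $V<\delta$ at time $t_\delta$, by continuous dependence, and then keeps $V<\delta$ forever. Hence the origin is stable.

In case (II) take $\kappa=1$. Here $a\le t^{-1}$ and $\int^\infty u^2e^{\lambda A}\,dt=\infty$. Suppose that a nonzero solution stays in the unit disc for all $t\ge t_0$, with $t_0$ large. By \eqref{Vdot}, the function $w=1/V$ satisfies
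\[
\dot w\le(p-\lambda a)w-\tfrac14u^2,
\]
where $p=\mathrm{const}\cdot u/t$ is integrable. The positive function $w\exp(\lambda A-\int_{t_0}^tp\,ds)$ then has derivative at most $-cu^2e^{\lambda A}$ with $c>0$. This is impossible, so the origin is unstable.
\end{proof}

{\bf Example.} The equation $\ddot x+x=t^{-1/2}(x\dot x+x^2)-t^{-3/2}\dot x$ satisfies the hypotheses of~\cite[Theorem~1]{S} with $q=2$, $l=1$, $h=2$, $n=3$ and $\lambda=-1$. Its equilibrium is unstable by case (II).

\section{Applications}\label{sec6}

Lemma~\ref{L1} also yields Theorem~2 of~\cite{S}, with similar corrections, and Theorem~3 of~\cite{S}. Let $\tau_0<\tau_1<\dots$ be the starting times of consecutive turns. Let $r_j$, $\eps_j$, $e_j$ be the values of $r$, $\eps$, $K$ at $\tau_j$. Since $\tau_{j+1}-\tau_j\asymp1$, the series $\sum_j\eps_j^k$ converges exactly when $k>q$.

\begin{Th}\label{T3}
Let \eqref{c1} and \eqref{c2} hold, and let $l\le m<\min\{n,2l\}$. Suppose that \eqref{c3} holds for $l\le k<m$ and that $F_m=y(\alpha x^2+\beta y^2)+\OO(|z|^4)$. Put $\gamma=(\alpha+3\beta)/4$. The origin is stable if $\lambda<0$ and $\gamma<0$. It is unstable if $\lambda>0$, $\gamma>0$ and $m\le q$.
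\end{Th}

\begin{proof}
The interior of $\Gamma_E$ differs from the disc of radius $r$ by a set of area $\OO(r^3)$. Green's formula therefore gives $\oint F_m\,dx=\pi\gamma r^4+\OO(r^5)$. It also gives $\oint F_k\,dx=\OO(r^4)$ for $m<k<n$, because the linear part of $\partial_yF_k$ has zero integral over the disc. By \eqref{bal} and \eqref{green},
\[
\frac{e_{j+1}}{e_j}=1+2\pi\eps_j^n\big(\lambda+\OO(\eps_j+r_j)\big)+2\pi\eps_j^mr_j^2\big(\gamma+\OO(\eps_j+r_j)\big)+\OO(\eps_j^{q+1}).
\]
The last term is summable. If $\lambda,\gamma<0$, then $e_j=\OO(e_0)$ as long as the solution stays in a small fixed disc, which proves stability. If $\lambda,\gamma>0$ and a nonzero solution stays in such a disc forever, then $e_j$, and hence $r_j$, is bounded away from zero. For $m\le q$ this gives $\sum\eps_j^mr_j^2=\infty$ and $e_j\to\infty$, a contradiction.
\end{proof}

\begin{Rem}
The restrictions $m<2l$ and $m\le q$ are absent from~\cite{S} but cannot be dropped. If $2l\le m<n$, a small multiple of $t^{-m/q}y^3$ can be added to $F$ in \eqref{ex} without changing the conclusions drawn from \eqref{Vdot}. If $q<m<n$, the origin is stable for $H=|z|^2/2$, $F=t^{-m/q}y^3+t^{-n/q}y$, by the argument used for \eqref{lin}.
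\end{Rem}

\begin{Th}\label{T4}
Let $n\le q$, let $F_k\equiv0$ for $k<n$, and let $F_n=(\lambda-\mu H_0)\,\partial_yH_0+\hat F$, where $\oint_{\Gamma_E}\hat F\,dx=0$ for $0<E<E_0$. The origin is asymptotically stable if $\lambda<0$ and unstable if $\lambda>0$. If $\lambda,\mu>0$ and $E_c=\lambda/\mu<E_0$, then $\Gamma_{E_c}$ is a stable limit cycle in the following sense. For every $\delta>0$, solutions that start late enough and close enough to $\Gamma_{E_c}$ satisfy $|H_0(z(t))-E_c|<\delta$, and $H_0(z(t))\to E_c$ as $t\to\infty$.
\end{Th}

\begin{proof}
Green's formula gives $\partial_y\hat F(0)=0$. So Theorem~\ref{T1} applies with $l=n$, $h=1$ and proves the first assertion. Next, $\rho=\OO(\eps^{n+1})$ and
\[
\oint_{\Gamma_E}F_n\,dx=-\mu(E-E_c)\int_0^{T(E)}(\partial_yH_0)^2\,dt.
\]
For $E$ near $E_c$ the last integral lies between two positive constants. By \eqref{close}, $H_0(z(t))=e_j+\OO(\eps_j)$ during the $j$th turn. Put $d_j=|e_j-E_c|$. While $d_j$ is small, \eqref{bal} gives
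\[
d_{j+1}\le(1-c\eps_j^n)d_j+C\eps_j^{n+1}
\]
with constants $c,C>0$. For any small $\nu>0$, once $C\eps_j\le c\nu$, we get $d_{j+1}-\nu\le(1-c\eps_j^n)(d_j-\nu)$. Thus the inequality $d_j\le\nu$ persists. Since $\sum\eps_j^n=\infty$, we also have $\limsup d_j\le\nu$ for every $\nu>0$.
\end{proof}

\section{Conclusion}

The stability criterion of~\cite{S} follows, in its whole range of validity, from the energy balance over a single period. The balance also explains the limits of this range. The term $\lambda\eps^n$ in the relative increment of energy drives the solution away only if it is not summable. It also competes with the term $\eps^{2l}r^2$, which the vanishing of the work integrals does not remove.

\end{document}
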